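\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZE}{\widetilde\Z}
\newcommand{\IE}{\widetilde I}
\newcommand{\Span}{\text{\tt Span}}
\newcommand{\cube}{\text{\tt cube}}
\newcommand{\vol}{\text{\tt vol}}
\newcommand{\amax}{\alpha_{\max}}

\begin{document}

\begin{center}\Large\bf
Power laws and their discontinuities for growth dynamics\\ on Hamming graphs of any dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

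\begin{abstract}
We consider monotone growth on $d$-dimensional Hamming graphs, started from a product measure of small density $p$ in a box whose sides are powers of $1/p$. For planar neighborhood growth, Gravner, Sivakoff and Slivken proved that the probability of full occupation scales as a power of $p$, and asked about three dimensions. We prove such a power law in every dimension, for every permutation invariant, finitely induced rule with a finite spanning set, provided the exponents of the sides avoid a set of measure zero. The power is the infimum of an energy-entropy functional, and the exceptional set consists of the discontinuities of this infimum. For every $d\ge3$ we construct a neighborhood growth that has such a discontinuity, so the planar theorem does not extend without exceptions. We also find the order of the smallest spanning sets, and the scaling limit of the power, for large $d$-dimensional Young diagrams.
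\end{abstract}

\section{Introduction}

Neighborhood growth is a deterministic process on $\bZ_+^d$, $d\ge2$, in which the fate of a point depends on the numbers of occupied points on the $d$ axis-parallel lines through it. Gravner, Sivakoff and Slivken \cite{GSS} introduced the model for $d=2$ and showed that its spanning probability always obeys a power law. Here we determine to what extent this remains true in higher dimensions and for more general rules.

A {\it zero-set\/} is a finite set $\Z\subseteq\bZ_+^d$ such that $z\in\Z$ and $0\le z'\le z$ imply $z'\in\Z$. Let $L_i(x)$ be the line through $x$ in direction $i$, and let $c_i(x,A)=|A\cap L_i(x)|$. The {\it neighborhood growth\/} with zero-set $\Z$ is the map
$$
\cT(A)=A\cup\{x:(c_1(x,A),\ldots,c_d(x,A))\notin\Z\}.
$$
We write $\cT^\infty(A)=\bigcup_t\cT^t(A)$. The set $A$ {\it spans\/} if $\cT^\infty(A)=\bZ_+^d$, and is {\it inert\/} if $\cT(A)=A$. The family of finite spanning sets is denoted by $\cA$.

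Much of what we do applies to a wider class. A {\it relabeling\/} of $\bZ_+^d$ applies a permutation of $\bZ_+$ to each coordinate. As in \cite[Section 2.1]{GSS}, we consider maps $\cT$ on subsets of $\bZ_+^d$ with the following properties:
\begin{itemize}
\item[(G1)] $A\subseteq\cT(A)$;
\item[(G2)] $A\subseteq A'$ implies $\cT(A)\subseteq\cT(A')$;
\item[(G3)] $\cT$ commutes with relabelings;
\item[(G4)] for some constant $K$, every $x\in\cT(A)$ belongs to $\cT(A')$ for some $A'\subseteq A$ with $|A'|\le K$;
\item[(G5)] $\cA\ne\emptyset$.
\end{itemize}
We call these maps {\it growth transformations}. Every neighborhood growth is one.

Two zero-sets have received most of the attention. The simplex $T_\theta=\{z:\sum z_i<\theta\}$ gives {\it bootstrap percolation\/} on the Hamming graph. Gravner, Hoffman, Pfeiffer and Sivakoff \cite{GHPS} conjectured that it has a critical exponent for all $d$ and $\theta$. They found the exponent for $d=2$ and for some small $\theta$ when $d=3$, and Slivken \cite{Sli} treated $\theta=2$. The box $R_{a_1,\ldots,a_d}=\prod_i\{0,\ldots,a_i-1\}$ gives {\it line growth}. For equal $a_i$, Balister, Bollob\'as, Lee and Narayanan \cite{BBLN} found the order of the spanning probability when $d=2$, and of the critical probability when $d=3$.

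The power law for a general planar zero-set \cite[Theorem 1.3]{GSS} rests on a bound, uniform over initial sets, on the time at which the dynamics stops. No such bound was available for other growth transformations or for $d\ge3$. Problem~8 of \cite{GSS} asks whether the power law can nevertheless be proved for bootstrap percolation or line growth in three dimensions.

The closest recent work concerns graph bootstrap percolation \cite{BBM}. Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{KMN} proved that its critical exponent exists for every graph, and gave a variational formula for it. Their theorem locates the threshold. The question in \cite{GSS} concerns the size of the spanning probability everywhere below the threshold.

Our central results are Theorems \ref{thm-rate} and \ref{thm-jump}. We first record the size of the smallest spanning sets, $\gamma(\Z)=\min\{|A|:A\in\cA\}$. Its order was known for $d=2$ \cite{GSS}, for boxes \cite{BBLN}, and for simplices \cite{BBLN,BMT}.

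\begin{theorem}\label{thm-volume}
For every $d$ there is a constant $\kappa_d>0$ such that $\kappa_d|\Z|\le\gamma(\Z)\le|\Z|$ for all zero-sets $\Z\subseteq\bZ_+^d$.
\end{theorem}

Now fix $\alpha\in[0,\infty)^d$. Side lengths $N_i=N_i(p)$ are {\it admissible\/} if $N_i\to\infty$ and $\log N_i/\log(1/p)\to\alpha_i$ as $p\to0$. Let $\omega_0$ contain each point of $R_{N_1,\ldots,N_d}$ independently with probability $p$, and let $\Span$ be the event that $\omega_0$ spans. For neighborhood growth this is the usual event that the box fills (Lemma \ref{lem-box}). The {\it large deviation rate exists at $\alpha$\/} if $\log\bP_p(\Span)/\log p$ has a limit, the same for all admissible side lengths.

Let $\pi_i$ be the projection on the $i$th axis, let $\one=(1,\ldots,1)$, and put
$$
\rho(\alpha,A)=\max_{B\subseteq A}\Big(|B|-\sum_i\alpha_i|\pi_i(B)|\Big),\qquad
I(\alpha)=\inf_{A\in\cA}\rho(\alpha,A),\qquad
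I^+(\alpha)=\lim_{\eta\downarrow0}I(\alpha+\eta\one).
$$
We write $I(\alpha,\Z)$ when the zero-set needs to be specified.

\begin{theorem}\label{thm-rate}
For every growth transformation, every $\alpha$, and all admissible side lengths,
\begin{equation}\label{eq-rate}
I^+(\alpha)\le\liminf_{p\to0}\frac{\log\bP_p(\Span)}{\log p}\le\limsup_{p\to0}\frac{\log\bP_p(\Span)}{\log p}\le I(\alpha).
\end{equation}
If $\alpha\in(0,\infty)^d$, each of the two bounds is the limit for suitable admissible side lengths, which can be taken equal when the $\alpha_i$ are equal. The rate exists at such an $\alpha$ if and only if $I$ is continuous at $\alpha$, and it then equals $I(\alpha)$.

The set of discontinuities of $I$ meets every line parallel to $\one$ in a countable set, and has Lebesgue measure zero.
\end{theorem}

This answers Problem 8 of \cite{GSS} for all rules and all dimensions, outside a null set of parameters. On cubes, at most countably many exponents are excluded. No exception is needed for the critical probability $p_c(n)$, the infimum of those $p$ for which $\bP_p(\Span)\ge1/2$ when $N_1=\cdots=N_d=n$.

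\begin{cor}\label{cor-critical}
For every growth transformation for which $\emptyset$ does not span,
$$p_c(n)=n^{-1/\alpha_c+o(1)},\qquad\text{where }\alpha_c=\inf\{t:I(t\one)=0\}\in[1/d,\infty).$$
\end{cor}

For planar neighborhood growth, $I$ is a minimum over a finite family of sets and is therefore continuous \cite{GSS}. One might expect the exceptional set in Theorem \ref{thm-rate} to be empty in higher dimensions as well. It is not, even when $\Z$ is a union of two boxes.

\begin{theorem}\label{thm-jump}
\begin{itemize}
\item[(a)] For $d=3$, $\Z=R_{3,3,3}\cup R_{2,9,2}$ and $\alpha=(4/7,5/7,4/7)$, we have $I^+(\alpha)=0$ and $I(\alpha)\ge1/7$.
\item[(b)] For $d=4$, $\Z=\{z:z_1+z_2\le3,\ z_3+z_4\le3\}$ and $\alpha=\frac12\one$, we have $I^+(\alpha)=0$ and $I(\alpha)\ge1/2$.
\item[(c)] For every $d\ge4$ there is a zero-set for which $I^+(\alpha)<I(\alpha)$ at $\alpha=\frac1{d-2}\one$.
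\end{itemize}
Consequently, the large deviation rate exists for all zero-sets and all $\alpha$ if and only if $d=2$.
\end{theorem}

For these zero-sets no finite family realizes the infimum $I$, and so, by (G4), the completion time is unbounded. In case (b), there is a sequence $p=n^{-2+o(1)}$ along which $\omega_0$ spans with probability tending to $1$, although for each fixed $s$ it has, with probability tending to $1$, no spanning subset of size $s$.

Our last result shows that the discontinuities vanish in the scaling limit. A {\it Euclidean zero-set\/} is a nonempty compact set $\ZE\subseteq\bR_+^d$ that is closed under decreasing coordinates and is the closure of its interior. Let $\cube(\Z)=\Z+[0,1]^d$ and $\amax=\max_i\alpha_i$.

\begin{theorem}\label{thm-limit}
For every Euclidean zero-set $\ZE$ there is a continuous concave function $\IE(\cdot,\ZE)$ on $[0,1]^d$ with the following property. If $\delta_n\to0$ and $\delta_n\cube(\Z_n)\to\ZE$ in the Hausdorff metric, then both $\delta_n^dI(\cdot,\Z_n)$ and $\delta_n^dI^+(\cdot,\Z_n)$ converge uniformly to $\IE(\cdot,\ZE)$. Moreover,
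$$
\kappa_d(1-\amax)\,\vol(\ZE)\le\IE(\alpha,\ZE)\le(1-\amax)\,\vol(\ZE).
$$
\end{theorem}

The paper is organized as follows. Section \ref{sec-prelim} sets up notation, and Section \ref{sec-volume} proves Theorem \ref{thm-volume}. In Section \ref{sec-rate} we find a substitute for the completion time bound and deduce Theorem \ref{thm-rate} and Corollary \ref{cor-critical}. Section \ref{sec-jump} proves Theorem \ref{thm-jump}, and Section \ref{sec-limit} proves Theorem \ref{thm-limit}. Section \ref{sec-open} lists what remains open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Labels}

A {\it label of type $i$\/} is a pair $(i,t)$ with $t\in\bZ_+$. A point $x$ has the $d$ labels $(i,x_i)$, and $V(A)$ is the set of all labels of points of $A$. The labels of a line or a plane are those common to all its points. For a finite set $U$ of labels, let $\alpha(U)=\sum_{(i,t)\in U}\alpha_i$, and put
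$$
A[U]=\{x\in A:V(x)\subseteq U\},\qquad\Delta_\alpha(U,A)=|A[U]|-\alpha(U).
$$
Then $\rho(\alpha,A)=\max_U\Delta_\alpha(U,A)\ge0$. In particular, if sets with $\rho=0$ have pairwise disjoint labels, their union has $\rho=0$. We also have the supermodular inequality
\begin{equation}\label{eq-super}
\Delta_\alpha(U,A)+\Delta_\alpha(U',A)\le\Delta_\alpha(U\cup U',A)+\Delta_\alpha(U\cap U',A).
\end{equation}

\subsection{Finite boxes}

\begin{lemma}\label{lem-box}
A zero-set $\Z$ spans for its own dynamics. If $R=R_{N_1,\ldots,N_d}\supseteq\Z$, then $A\subseteq R$ spans if and only if the dynamics restricted to $R$ fills $R$.
\end{lemma}

\begin{proof}
Suppose $x\notin\Z$ and all points with smaller coordinate sum are occupied. Then the counts at $x$ are at least $x_1,\ldots,x_d$, so $x$ becomes occupied. By induction $\Z$ spans, and hence so does $R$.

Conversely, let $X\subsetneq R$ be inert for the restricted dynamics. Put
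$$\Pi(x)=\{y\in R:y_i=x_i\text{ whenever }x_i<N_i\},\qquad\widehat X=\{x\in\bZ_+^d:\Pi(x)\subseteq X\},$$
so that $\widehat X\cap R=X$. For $x\notin\widehat X$, choose $x'\in\Pi(x)\setminus X$. If $y\in\widehat X\cap L_i(x)$, then $y_i<N_i$, as otherwise $\Pi(y)\supseteq\Pi(x)$. Changing the $i$th coordinate of $x'$ to $y_i$ gives a point of $\Pi(y)\subseteq X$. Thus $c_i(x,\widehat X)\le c_i(x',X)$ for all $i$. So $\widehat X$ is inert, and $X$ does not span.
\end{proof}

\section{Smallest spanning sets}\label{sec-volume}

\begin{proof}[Proof of Theorem \ref{thm-volume}]
The upper bound follows from Lemma \ref{lem-box}. For the lower bound, fix $A\in\cA$.

For a sequence $\sigma=(i_1,\ldots,i_k)$ of distinct directions, a {\it $\sigma$-subspace\/} is a set obtained by fixing the coordinates outside $\sigma$. Given positive integers $s_1,\ldots,s_d$, we define heavy subspaces recursively. A point is heavy for the empty sequence if it is in $A$. A $\sigma$-subspace is {\it $\sigma$-heavy\/} if it contains at least $s_{i_k}$ distinct $(i_1,\ldots,i_{k-1})$-heavy subspaces.

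A given $\sigma$-subspace $F$ is $\sigma$-heavy for exactly $|A\cap F|$ vectors $(s_{i_1},\ldots,s_{i_k})$. Indeed, for fixed $s_{i_1},\ldots,s_{i_{k-1}}$, the number of suitable $s_{i_k}$ is the number of heavy slices of $F$. Summing over the fixed entries and using induction on $k$ gives the count.

Let $Q$ be the number of sequences of distinct elements of a set of size $d-1$, including the empty one. Fix $z\in\Z$, take $s_i=\lfloor z_i/Q\rfloor+1$, and let $X\supseteq A$ be the union of all heavy subspaces. We claim that $X$ is inert. Let $x\notin X$. Each point of $X\cap L_i(x)$ lies in a $\sigma$-heavy subspace for some $\sigma$ that does not contain $i$. If $c_i(x,X)>z_i$, then at least $s_i$ of these points use the same $\sigma$. The $(\sigma,i)$-subspace through $x$ is then heavy, contrary to $x\notin X$. So the vector of counts at $x$ is at most $z$, and the claim follows.

As $A$ spans, $X=\bZ_+^d$. Every heavy subspace meets $A$, so there are finitely many of them, and $\bZ_+^d$ itself must be $\sigma$-heavy for some permutation $\sigma$. At most $d!\,|A|$ vectors $s$ have this property, and each comes from at most $Q^d$ points $z$. Hence $|\Z|\le d!\,Q^d|A|$.
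\end{proof}

\section{Large deviation rate: existence}\label{sec-rate}

Throughout this section, $\cT$ is an arbitrary growth transformation.

\subsection{Spanning sets of bounded size}

A spanning set need not have a small spanning subset. The next theorem says that if all its small parts are sparse, then copies of these parts can be assembled into a new spanning set that is small and sparse. The price is an arbitrarily small increase in $\alpha$.

\begin{theorem}\label{thm-bounded}
For every $\alpha\in[0,\infty)^d$, $c\ge0$ and $\eta>0$, there is a number $S$ with the following property. Suppose $\omega\in\cA$ satisfies $\Delta_\alpha(U,\omega)\le c$ whenever $|U|\le S$. Then there is an $A\in\cA$ with $|A|\le S$ and $\rho(\alpha+\eta\one,A)\le c$.
\end{theorem}

The closures used in the proof come from the theory of sparse random graphs \cite{SS,BS}, and gluing over them is Hrushovski's amalgamation \cite{Hru}. A similar gluing, of disjoint copies of the sparse parts of witness graphs, is used in \cite[Section 2]{KMN}. Here the closures must also accommodate a dense part of positive cost $c$. The slack $\eta$ keeps their size bounded.

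\begin{proof}
Fix $F\in\cA$. Put $\beta=\alpha+\eta\one$ and $\Delta=\Delta_\beta$, and let
$$k=d\max(K+1,|F|),\qquad M=\lceil(c+k\max_i\beta_i)/\eta\rceil\ge k.$$
We will take $S\ge2M$, so that
\begin{equation}\label{eq-sparse}
\Delta(U,\omega)\le c-\eta|U|\qquad\text{whenever }|U|\le2M.
\end{equation}

\noindent{\it Step 1: closures.} Let $X$ be a set of at most $k$ labels. Among the sets $U\supseteq X$ with $|U|\le2M$ that maximize $\Delta(U,\omega)$, let $\overline X$ be one of largest size. Since $\Delta(\overline X,\omega)\ge-\beta(X)$, (\ref{eq-sparse}) gives $|\overline X|\le M$. We need two properties:
\begin{align}
&\Delta(U,\omega)\le\Delta(U\cap\overline X,\omega)\quad\text{whenever }|U|\le M;\label{eq-cl1}\\
&\overline X\subseteq\overline Y\quad\text{whenever }X\subseteq Y\text{ and }|Y|\le k.\label{eq-cl2}
\end{align}
The first follows from (\ref{eq-super}), because $\Delta(U\cup\overline X,\omega)\le\Delta(\overline X,\omega)$. For the second, $\overline X\cap\overline Y\supseteq X$ implies $\Delta(\overline X\cap\overline Y,\omega)\le\Delta(\overline X,\omega)$. By (\ref{eq-super}), $\Delta(\overline X\cup\overline Y,\omega)\ge\Delta(\overline Y,\omega)$, and the choice of $\overline Y$ forces $\overline X\cup\overline Y=\overline Y$.

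\smallskip
\noindent{\it Step 2: gluing.} Call a finite set $A$ a {\it light extension\/} of a set of labels $D$ if
$$
A[D]=\omega[D]\qquad\text{and}\qquad\Delta(U,A)\le\Delta(U\cap D,\omega)\ \text{ for all finite }U.
$$
This notion depends on $\omega$ only through $\omega[D]$. By (\ref{eq-cl1}) and (\ref{eq-cl2}), a light extension of $\overline Y$ is also a light extension of $\overline X$ for every $X\subseteq Y$. A {\it certificate\/} for a point $y$ is a light extension $A$ of $\overline{V(y)}$ with $y\in\cT^\infty(A)$.

Suppose $|Y|\le k$, and the points $y_1,\ldots,y_m$ have all their labels in $Y$ and have certificates $A_1,\ldots,A_m$. We claim that $D=\overline Y$ has a light extension $A$ such that
$$y_1,\ldots,y_m\in\cT^\infty(A)\qquad\text{and}\qquad|A|\le M^d+\sum_j|A_j|.$$

Put $D_j=\overline{V(y_j)}\subseteq D$ and $P_j=V(A_j)\setminus D_j$. By (G3), applying to $A_j$ a relabeling that fixes each label in $D_j$ gives another certificate for $y_j$. We may therefore assume that $D,P_1,\ldots,P_m$ are pairwise disjoint. Let $A=\omega[D]\cup\bigcup_jA_j$. By (G2), all $y_j$ are in $\cT^\infty(A)$. A point of $A_j$ either lies in $\omega[D_j]$ or has a label in $P_j$. Hence $A[D]=\omega[D]$ and, with $U_j=U\cap(D_j\cup P_j)$,
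$$
\Delta(U,A)\le\Delta(U\cap D,\omega)+\sum_j\big(\Delta(U_j,A_j)-\Delta(U\cap D_j,\omega)\big)\le\Delta(U\cap D,\omega).
$$
This proves the claim.

\smallskip
\noindent{\it Step 3: certificates of bounded size.} Call points $x$ and $x'$ equivalent if some relabeling takes $x$, $\overline{V(x)}$ and $\omega[\overline{V(x)}]$ to $x'$, $\overline{V(x')}$ and $\omega[\overline{V(x')}]$. Such a relabeling takes certificates for $x$ to certificates for $x'$. The number of equivalence classes is at most a constant $q=q(M,d)$.

Run the dynamics from $\omega$, and order the classes by the first time one of their points is occupied, breaking ties arbitrarily. We show by induction that the points of the $j$th class have certificates of size at most $M^d(K+1)^j$. Let $x$ be a point of this class with the earliest occupation time. If $x\in\omega$, then $\omega[\overline{V(x)}]$ is a certificate. Otherwise, by (G4), $x\in\cT(\{y_1,\ldots,y_m\})$ for some $m\le K$ points occupied strictly earlier. These belong to earlier classes. Step 2 with $Y=V(\{x,y_1,\ldots,y_m\})$ gives a certificate for $x$ of size at most $M^d+KM^d(K+1)^{j-1}\le M^d(K+1)^j$.

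\smallskip
\noindent{\it Step 4: end of the proof.} Apply Step 2 to the points of $F$, with $Y=V(F)$. The resulting set $A$ spans, since $F\subseteq\cT^t(A)$ for some $t$. It is a light extension of $\overline Y$, so $\rho(\beta,A)\le c$ by (\ref{eq-sparse}). We may take $S=\max\{2M,\ M^d(1+|F|(K+1)^q)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rate}}

The lower bound on the spanning probability is the standard second moment estimate, as in \cite[Lemma 4.2]{GSS}. A {\it copy\/} of a set is its image under a relabeling.

\begin{lemma}\label{lem-copy}
For a finite set $A$, the probability that $\omega_0$ contains a copy of $A$ is at least $p^{\rho(\alpha,A)+o(1)}$. It tends to $1$ if $\Delta_\alpha(U,A)<0$ for all nonempty $U\subseteq V(A)$.
\end{lemma}

\begin{proof}
Let $\xi$ count the type-preserving injections of $V(A)$ into the labels of the box that take $A$ into $\omega_0$. Then $\bE\xi\sim p^{|A|}\prod_iN_i^{|\pi_i(A)|}$. Classify pairs of injections $(\phi,\psi)$ by the set $U=\phi^{-1}(\psi(V(A)))$. The two images of $A$ share at most $|A[U]|$ points, so
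$$
\frac{\bE\xi^2}{(\bE\xi)^2}\le1+o(1)+\sum_{\emptyset\ne U\subseteq V(A)}p^{-\Delta_\alpha(U,A)+o(1)}.
$$
Both claims follow from $\bP(\xi>0)\ge(\bE\xi)^2/\bE\xi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Lemma \ref{lem-copy} gives the last inequality in (\ref{eq-rate}). For the first, we may assume $I^+(\alpha)>0$. Fix $\eta>0$ and $c\ge0$ with $c<I(\alpha+\eta\one)$, and take $S$ from Theorem \ref{thm-bounded}. If $\omega_0$ spans, then by that theorem $\Delta_\alpha(U,\omega_0)>c$ for some $U$ with $|U|\le S$. So $\omega_0$ contains a copy of one of finitely many sets $B$ with $|B|-\sum_i\alpha_i|\pi_i(B)|>c$. The expected number of such copies is at most $p^{c+o(1)}$. Letting $c$ increase to $I^+(\alpha)$ proves (\ref{eq-rate}).

The function $I$ is nonincreasing in each variable. It is upper semicontinuous, being an infimum of continuous functions. It is therefore continuous at $\alpha$ if and only if $I^+(\alpha)=I(\alpha)$. The set where this fails is Borel. On a line parallel to $\one$ it consists of jumps of a monotone function, so it is countable there, and it is null by Fubini's theorem.

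Finally, let $\alpha\in(0,\infty)^d$ and take $N_i=\lceil p^{-\alpha_i-t}\rceil$ for a small fixed $t$. By (\ref{eq-rate}), all limit points of $\log\bP_p(\Span)/\log p$ lie between $I^+(\alpha+t\one)$ and $I(\alpha+t\one)$. Both of these tend to $I^+(\alpha)$ as $t\downarrow0$. By monotonicity and upper semicontinuity, both tend to $I(\alpha)$ as $t\uparrow0$. Letting $t=t(p)$ tend to $0$ slowly enough, from above or from below, gives admissible side lengths that attain either bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-critical}]
Any fixed $A\in\cA$ has $\rho(t\one,A)=0$ for large $t$, and every $A\in\cA$ has $\rho(t\one,A)\ge1-dt$. Hence $1/d\le\alpha_c<\infty$. Let $p=n^{-1/t}$. If $t<\alpha_c$, then $I^+(t\one)>0$, and $\bP_p(\Span)\to0$ by (\ref{eq-rate}). If $t>\alpha_c$, choose $t'\in(\alpha_c,t)$ and $A\in\cA$ with $\rho(t'\one,A)<t-t'$. Then $\Delta_{t\one}(U,A)<0$ for all nonempty $U$, and $\bP_p(\Span)\to1$ by Lemma \ref{lem-copy}.
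\end{proof}

\section{Large deviation rate: discontinuities}\label{sec-jump}

Both examples are built from a local configuration that triggers a new copy of itself, on new labels, at a net cost of exactly zero. After any increase in $\alpha$, a long chain of such steps accumulates enough entropy to pay for a final step of positive cost. The chains play the role of the ladders in \cite{BBM}. The main task is to show that nothing spans at cost zero before $\alpha$ is increased.

\subsection{Three dimensions}

In this subsection $\Z=R_{3,3,3}\cup R_{2,9,2}$ and $\alpha=(4/7,5/7,4/7)$. Call lines in direction $2$ {\it vertical\/} and all other lines {\it horizontal}. An empty point becomes occupied exactly when one of the following holds:
\begin{itemize}
\item one of its horizontal lines has at least $3$ occupied points;
\item one of its horizontal lines has at least $2$, and its vertical line has at least $3$;
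\item its vertical line has at least $9$.
\end{itemize}
Labels of type $2$ are {\it levels}, and the other labels are {\it walls}. We view each line as an edge joining its two labels. A horizontal line joins a level to a wall, and a vertical line joins two walls. A horizontal and a vertical line meet if and only if they have a common wall.

A {\it graph\/} $\Gamma$ is a finite set of labels together with some edges between them. Given multiplicities $k(e)$ on the edges, its {\it weight\/} is
$$
W(\Gamma)=3\sum_{e\text{ horizontal}}k(e)+2\sum_{e\text{ vertical}}k(e)-4\cdot\#\{\text{walls}\}-5\cdot\#\{\text{levels}\}.
$$
The coefficients arise as follows. In $7\Delta_\alpha$ each point counts $7$, and a point on an edge $e$ has one further label. This label costs $4$ if $e$ is horizontal and $5$ if $e$ is vertical.

\begin{lemma}\label{lem-3d-lower}
No finite set $A$ with $\rho(\alpha,A)=0$ spans.
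\end{lemma}

\begin{proof}
We fill horizontal lines one at a time, and let $X$ be the union of $A$ and the lines filled so far. An unfilled horizontal line may be filled if it has at least $3$ points of $X$. It may also be filled if it has at least $2$ points of $X$ and meets a vertical line with at least $3$ points of $X$.

When $\ell$ is filled, let $k(\ell)$ be the number of points of $A\cap\ell$ that are on no previously filled line. For vertical $e$, let $k(e)=|A\cap e|$. We consider only graphs whose edges are vertical or already filled.

Every such graph has $W(\Gamma)\le0$. To see this, let $U$ consist of the labels of $\Gamma$ and of the points counted by its edges. Each point is counted by at most one horizontal and at most one vertical edge. A point counted once brings at most one more label into $U$. A point counted twice brings none, and $7\ge3+2$. So $W(\Gamma)\le7\Delta_\alpha(U,A)\le0$. As a consequence,
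\begin{equation}\label{eq-union}
W(\Gamma\cup\Gamma')=W(\Gamma)+W(\Gamma')-W(\Gamma\cap\Gamma')\ge W(\Gamma)+W(\Gamma').
\end{equation}

A {\it cluster\/} is a connected component of the graph formed by the filled lines, and its size is its number of lines. We prove the following by induction:
\begin{itemize}
\item[(i)] every cluster of size $m$ lies in a graph of weight at least $m-2$, so that $m\le2$;
\item[(ii)] no two parallel filled lines have the same level.
\end{itemize}
Suppose $\ell$, with wall $w$ and level $b$, is filled next. Let $i$ and $j$ be the sizes of the clusters containing $w$ and $b$ before this step, with value $0$ if there is no such cluster. Let $\chi$ be the number of filled lines that meet $\ell$. By (ii), $\chi\le1$. Therefore $k(\ell)\ge2-\chi\ge1$.

We first find a graph $\Gamma_w$ that contains $w$ and its cluster, does not use $\ell$, and satisfies
\begin{equation}\label{eq-wall}
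W(\Gamma_w)+3k(\ell)\ge i+4-3\chi.
\end{equation}
If $i\ge1$, the graph given by (i) will do. If $i=0$ and $\ell$ has at least $3$ points of $X$, then $k(\ell)\ge3-\chi$ and the single label $w$ will do.

In the remaining case, $i=0$ and some vertical line $e$, joining $w$ to a wall $w'$, has at least $3$ points of $X$. It is enough to find $\Gamma_w\ni w$ of weight at least $-2$. Let $h\le2$ be the number of filled lines with wall $w'$. No other filled line meets $e$, so $k(e)\ge3-h$. If $h=0$, the edge $e$ alone has weight at least $6-8=-2$. If $h\ge1$, then (i) gives a graph $\Gamma'\ni w'$ with $W(\Gamma')\ge h-2$. If $w\in\Gamma'$, take $\Gamma_w=\Gamma'$. Otherwise add $w$ and $e$ to $\Gamma'$, which gives weight at least $h-2+2(3-h)-4=-h\ge-2$. This proves (\ref{eq-wall}).

Next let $\Gamma_b$ be the graph given by (i) for the cluster of $b$, or the single label $b$ if $j=0$. Let $\Gamma$ be $\Gamma_w\cup\Gamma_b$ with the edge $\ell$ added. By (\ref{eq-union}) and (\ref{eq-wall}),
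$$W(\Gamma)\ge i+4-3\chi+W(\Gamma_b).$$
If $j=0$, then $\chi=0$ and $W(\Gamma_b)=-5$, so $W(\Gamma)\ge i-1$. If $j\ge1$, then $W(\Gamma)\ge i+j+2-3\chi$. In both cases $W(\Gamma)\ge i+j-1$. The new cluster has size at most $i+j+1$, so (i) holds. Since $W(\Gamma)\le0$, we also get $j\le1$, and $j=1$ forces $\chi=1$. An earlier filled line with level $b$ must therefore meet $\ell$, which proves (ii).

The procedure stops, because $k(\ell)\ge1$ for each filled line and $A$ is finite. A vertical line $e$ has weight $2k(e)-8\le0$, and by (i) it meets at most four filled lines. So it has at most $8$ points of the final set $X$. It follows that $X$ is inert and is not all of $\bZ_+^3$.
\end{proof}

\begin{lemma}\label{lem-3d-upper}
For every $\eta>0$ there is an $A\in\cA$ with $\rho(\alpha+\eta\one,A)=0$.
\end{lemma}

\begin{proof}
We describe a forest with multiplicities. The set $A$ is obtained by placing $k(e)$ points on each edge $e$, and giving each point a third label that is used nowhere else. For every $U$, the quantity $7\Delta_\alpha(U,A)$ is then at most the weight of the subforest induced by $U$.

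A {\it chain of length $n$\/} has walls $w_{-1},w_0,\ldots,w_n$ of alternating types. The vertical edge $w_{j-1}w_j$ has multiplicity $3$ for $j=0$, and multiplicity $1$ for $1\le j\le n$. Each of $w_0,\ldots,w_{n-1}$ is joined to two new levels, and $w_n$ is joined to three, by {\it pendant\/} edges of multiplicity $2$. A {\it fork\/} is a level joined to two walls of type $3$ by edges of multiplicity $2$. Our forest consists of nine forks and two chains, all with disjoint labels. The chains have length at least $1/(7\eta)$, and their last walls $a$ and $c$ have types $1$ and $3$.

We check that $A$ spans. Suppose the line $w_{j-1}w_j$ has $3$ occupied points, as it does initially for $j=0$. Its intersection with each pendant line at $w_j$ becomes occupied. This is a third point on the pendant line, which then fills. If $j<n$, the line $w_jw_{j+1}$ now has $3$ occupied points. In the end, three lines with wall $a$ and three lines with wall $c$ are full, so every vertical line with wall $a$ or $c$ has at least $3$ occupied points.

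From then on, a line in direction $1$ fills once it has two occupied points without the label $a$. The same holds for direction $3$ and the label $c$. So the two lines of each fork fill, and then so do all lines in direction $3$ at the level of the fork. Every vertical line now has $9$ occupied points, and $A$ spans.

It remains to bound $\rho$. A fork has weight $-1$, and all its subforests have nonpositive weight. In a chain, a pendant edge with its level contributes $1$. A subtree whose walls are $w_j,\ldots,w_l$, with $0\le j\le l$, therefore has weight at most
$$-2(l-j+1)+2(l-j)+1_{\{l=n\}}=-2+1_{\{l=n\}}.$$
When $j=0$, adding $w_{-1}$ increases the weight by $2$. So a subforest of a chain has positive weight only if it contains all the walls $w_{-1},\ldots,w_n$, and its weight is then $1$. For a set $U$ of labels within one chain, this gives
$$\Delta_{\alpha+\eta\one}(U,A)\le\max(0,\,1/7-\eta n)=0.$$
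Hence $\rho(\alpha+\eta\one,A)=0$.
\end{proof}

\subsection{The four-dimensional cube}

In this subsection $\Z=\{z:z_1+z_2\le3,\ z_3+z_4\le3\}$ and $\alpha=\frac12\one$, so that $2\Delta_\alpha(U,A)=2|A[U]|-|U|$. A {\it plane\/} means a plane whose two free directions are $\{1,2\}$ or $\{3,4\}$. These are the two {\it kinds\/} of planes, and two planes of different kinds meet in exactly one point. The dynamics is bootstrap percolation with threshold $4$, run in all planes at once.

\begin{lemma}\label{lem-4d-lower}
No finite set $A$ with $\rho(\alpha,A)=0$ spans.
\end{lemma}

\begin{proof}
We fill planes one at a time, and let $X$ be the union of $A$ and the filled planes. If $X$ is not inert, there are a point $x\notin X$ and a plane $P\ni x$ such that the two lines through $x$ in $P$ have at least $4$ points of $X$ in total. Fill $P$. Add to a set $B$, initially empty, those points of $A$ on the two lines that are on no earlier filled plane. Let $U$ consist of $V(B)$ and the labels of the filled planes.

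We show by induction that $2|B|-|U|\ge0$ and that no two filled planes share a label. By the second part of the hypothesis, each of the two lines contains at most one point of an earlier filled plane. Suppose one of the lines has $k\ge1$ points of $X$. If none is on an earlier filled plane, the line adds $k$ points to $B$ and at most $k+1$ labels to $U$, not counting the two labels of $P$. If one is, it adds $k-1$ points and at most $k-1$ such labels. In either case it increases $2|B|-|U|$ by at least $k-1$, so the two lines together increase it by at least $2$.

The labels of $P$ decrease $2|B|-|U|$ by at most $2$. If $P$ shared a label with an earlier filled plane, they would decrease it by at most $1$, and we would have $\Delta_\alpha(U,A)>0$. This is impossible, so the induction is complete.

Each step adds points to $B\subseteq A$. The procedure therefore stops, at an inert set $X\ne\bZ_+^4$.
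\end{proof}

\begin{lemma}\label{lem-4d-upper}
For every $\eta>0$ there is an $A\in\cA$ with $\rho(\alpha+\eta\one,A)=0$.
\end{lemma}

\begin{proof}
A {\it seed\/} in a plane consists of six points: two in a row, two in a column, and two single points, with no other coincidences among their two free coordinates. Here either free direction may serve as the rows. A seed fills its plane. Indeed, the crossing of the row and the column is occupied first. These two lines then gain a fourth point from the lines through a single point, and fill. This lowers the threshold to $2$, for which the two single points suffice.

Fix $n\ge1/(2\eta)$. A {\it chain\/} consists of planes $P_0,\ldots,P_n$ of alternating kinds, where $P_n$ has free directions $\{1,2\}$ and $P_j$ has labels $u_j,v_j$. Place a seed in $P_0$. For $j\ge1$, place five points in $P_j$ that form a seed together with the point $P_{j-1}\cap P_j$. The latter point belongs to the row pair, and the row is given by the label $u_{j-1}$. All other labels are new. The planes of a chain fill one after another.

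A {\it double chain\/} consists of two chains with the same label $u_n$ and no other common label. Let $A$ be the union of four parts with disjoint labels: a double chain with $u_n$ of type $3$, a double chain with $u_n$ of type $4$, and two seeds in planes with free directions $\{1,2\}$. The last planes of the four chains and the planes of these two seeds meet every plane of the other kind in a seed. So $A$ spans.

To bound $\rho$, we assign to each point two of its labels. Each single point takes its two private labels. Each other point takes its one private label and one more, as follows. In $P_j$, the two points of the column pair take the label of their column and $v_j$. In $P_0$, the two points of the row pair take the label of their row and $u_0$. In $P_j$ with $j\ge1$, the point placed in the row takes $u_j$. The two separate seeds are treated like $P_0$.

No label is assigned twice, except for $u_n$ in each double chain. So the separate seeds have $\rho(\alpha,\cdot)=0$, and $\Delta_\alpha(U,A)\le1/2$ for a set $U$ of labels within one double chain. Suppose that $U$ misses the label $u_j$ of one of the two chains, for some $j<n$. Then $A[U]$ contains none of the points placed in $P_j$. For each $l>j$, let the point placed in the row of $P_l$ take $u_{l-1}$ instead of $u_l$. Now no label is assigned twice within $A[U]$, so $\Delta_\alpha(U,A)\le0$. If $U$ misses no such label, then $|U|\ge n$, and $\Delta_{\alpha+\eta\one}(U,A)\le1/2-\eta n\le0$.
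\end{proof}

\subsection{Proof of Theorem \ref{thm-jump}}

\begin{proof}[Proof of Theorem \ref{thm-jump}]
In (a) the values of $\rho(\alpha,\cdot)$ are multiples of $1/7$, and in (b) they are multiples of $1/2$. These two parts therefore follow from Lemmas \ref{lem-3d-lower}--\ref{lem-4d-upper}.

For (c), let $\Z\subseteq\bZ_+^d$ be a zero-set. A set $A\subseteq\bZ_+^{d+1}$ spans for $\Z\times\{0\}$ if and only if its projection $A'$ to the first $d$ coordinates spans for $\Z$. Indeed, the cylinder over $A'$ is occupied after one step, and the cylinder over an inert set is inert. For $0\le t<1$, choosing one preimage of each point of $A'$ shows that
$$\rho((\alpha,t),A)\ge(1-t)\,\rho(\alpha/(1-t),A').$$
Equality holds if the projection is one-to-one on $A$ and the points of $A$ have distinct last coordinates. Hence
$$I((\alpha,t),\Z\times\{0\})=(1-t)\,I(\alpha/(1-t),\Z).$$
With $t=1/(d-1)$, a discontinuity at $\frac1{d-2}\one$ in dimension $d$ yields one at $\frac1{d-1}\one$ in dimension $d+1$. So (c) follows from (b) by induction. The final assertion follows from Theorem \ref{thm-rate} for $d\ge3$, and is \cite[Theorem 1.3]{GSS} for $d=2$.
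\end{proof}

\section{Euclidean limit of neighborhood growth}\label{sec-limit}

Throughout this section, $\alpha\in[0,1]^d$. We follow the approach of \cite[Section 6.1]{GSS} in comparing $I$ with a rate for enhanced growth. The convergence of the latter then follows from a subadditivity argument.

\subsection{The enhancement rate}

An {\it enhancement\/} is a finitely supported function $f$ from lines to $\bZ_+$. In the enhanced dynamics, the count $c_i(x,A)$ is replaced by $c_i(x,A)+f(L_i(x))$. The {\it cost\/} of a pair $(A,f)$ is
$$|A|+\sum_i(1-\alpha_i)\sum_{L\text{ in direction }i}f(L).$$
Let $E(\alpha,\Z)$ be the minimal cost of a pair such that $A$ spans with enhancement $f$. It is nondecreasing in $\Z$. For positive integers $k$ and $m$, let
$$\Z^{\swarrow k}=\{z\in\bZ_+^d:z+k\one\in\Z\},\qquad m\Z=\{z\in\bZ_+^d:\lfloor z/m\rfloor\in\Z\}.$$

\begin{lemma}\label{lem-E}
We have $I(\alpha,\Z)\le E(\alpha,\Z)\le(1-\amax)|\Z|$ and $E(\alpha,m\Z)\le m^dE(\alpha,\Z)$.
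\end{lemma}

\begin{proof}
Let $(A,f)$ span, and embed $\bZ_+^d$ in itself by $x\mapsto2x$. On the line containing the image of $L$, place $f(L)$ additional points, whose coordinates in the direction of $L$ are odd and are used nowhere else. From these points and the image of $A$, the ordinary dynamics occupies $2\bZ_+^d$. This set contains a copy of $\Z$, and so spans. Each additional point has a private label, so $\rho$ is at most the cost of $(A,f)$. Thus $I\le E$.

Next, choose $i$ with $\alpha_i=\amax$. Let $f(L)=|\Z\cap L|$ for lines in direction $i$, and $f=0$ for other lines. The induction in Lemma \ref{lem-box} shows that $(\emptyset,f)$ spans, which gives the second inequality.

Finally, replace each point of a spanning pair by a block of side $m$, and give each of the $m^{d-1}$ lines corresponding to $L$ the enhancement $mf(L)$. All counts are multiplied by $m$, so the new pair spans for $m\Z$. Its cost is multiplied by $m^d$.
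\end{proof}

\begin{lemma}\label{lem-prune}
If $\amax<1$ and $k>d/(1-\amax)$, then
$$I(\alpha,\Z)\ge\Big(1-\frac d{k(1-\amax)}\Big)E(\alpha,\Z^{\swarrow k}).$$
\end{lemma}

\begin{proof}
Let $A\in\cA$. Call a label {\it rare\/} for a set if at most $k$ points of the set have it. Starting from $A$, repeatedly remove a point that has two labels rare for the current set, until none is left. Let $A'$ be the result. Partition $A'$ into the set $A_0$ of points with no label rare for $A'$, and the sets $A_i$ of points whose only rare label has type $i$. For a line $L$ in direction $i$, put $f(L)=|A_i\cap L|$.

We claim that every line $L$ satisfies
\begin{equation}\label{eq-loss}
|A\cap L|\le|A_0\cap L|+f(L)+k.
\end{equation}
Let $L$ have direction $i$. If a point of $L$ was removed, then the first such point had a rare label that is a label of $L$, so $|A\cap L|\le k$. If no point of $L$ was removed and $L$ meets $A_j$ for some $j\notin\{0,i\}$, the same bound holds. Otherwise $A\cap L\subseteq A_0\cup A_i$. This proves (\ref{eq-loss}).

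Let $\cT'$ be the dynamics with zero-set $\Z^{\swarrow k}$ and enhancement $f$. By (\ref{eq-loss}) and induction on $t$, we have $\cT^t(A)\setminus A\subseteq(\cT')^t(A_0)$. So $\cT'$ occupies all but finitely many points from $A_0$, and hence all points.

The cost of $(A_0,f)$ is $C=|A_0|+\sum_i(1-\alpha_i)|A_i|\ge(1-\amax)|A'|$. The set $V(A')$ has at most $|A_i|$ rare labels of type $i$, and at most $d|A'|/k$ labels that are not rare. Therefore
$$\rho(\alpha,A)\ge|A'|-\alpha(V(A'))\ge C-\frac{d|A'|}k\ge\Big(1-\frac d{k(1-\amax)}\Big)C,$$
and $C\ge E(\alpha,\Z^{\swarrow k})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-limit}}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Let $0<a<b$. For each $z\in\ZE$ there is an interior point $z'$ of $\ZE$ with $az<bz'$ in every coordinate. By compactness, $a\ZE+[0,\zeta]^d\subseteq b\ZE$ for some $\zeta>0$. Hausdorff convergence therefore implies that, for every $\epsilon\in(0,1)$ and all large $n$,
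\begin{equation}\label{eq-sandwich}
(1-\epsilon)\ZE\subseteq\delta_n\cube(\Z_n)\subseteq(1+\epsilon)\ZE.
\end{equation}
For the same reason, (\ref{eq-sandwich}) holds for the sequence $\Z_n^{\swarrow k}$ when $k$ is fixed.

For large $l$ and $n$, (\ref{eq-sandwich}) gives $\Z_n\subseteq m\Z_l$ with $m=\big\lceil\frac{1+\epsilon}{1-\epsilon}\cdot\frac{\delta_l}{\delta_n}\big\rceil$. By Lemma \ref{lem-E},
$$\limsup_n\delta_n^dE(\alpha,\Z_n)\le\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^d\delta_l^dE(\alpha,\Z_l)$$
for all large $l$. Hence $\delta_n^dE(\alpha,\Z_n)$ converges. Interlacing two sequences shows that the limit depends only on $\alpha$ and $\ZE$, and we call it $\IE(\alpha,\ZE)$.

When $\amax<1$, Lemmas \ref{lem-E} and \ref{lem-prune}, with $n\to\infty$ and then $k\to\infty$, give $\delta_n^dI(\alpha,\Z_n)\to\IE(\alpha,\ZE)$. When $\amax=1$, both sides are zero. The upper bound on $\IE$ follows from Lemma \ref{lem-E}. The lower bound follows from Theorem \ref{thm-volume} and
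$$E(\alpha,\Z)\ge(1-\amax)E(0,\Z)\ge(1-\amax)\gamma(\Z).$$

The function $\IE$ is concave, since $E$ is a minimum of affine functions. For $\alpha,\alpha'\in[0,1)^d$, we have $E(\alpha',\Z)\ge\lambda E(\alpha,\Z)$, where $\lambda$ is the minimum of $1$ and the ratios $(1-\alpha_i')/(1-\alpha_i)$. So $\IE$ is continuous on $[0,1)^d$, and by the upper bound it is continuous on $[0,1]^d$. The functions $I(\cdot,\Z_n)$ are monotone in each variable, so their convergence to a continuous limit is uniform. Finally, $I(\alpha+\eta\one)\le I^+(\alpha)\le I(\alpha)$, and $I$ vanishes when $\amax\ge1$. This gives the same uniform limit for $I^+$.
\end{proof}

\section{Final remarks and open problems}\label{sec-open}

\begin{enumerate}
\item Is $I$ continuous everywhere for bootstrap percolation and for line growth when $d\ge3$? We have not decided this. Theorem \ref{thm-rate} gives the rates for these models outside a null set, and Theorem \ref{thm-jump} shows that removing that set would require special properties of their zero-sets.
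\item Is there a three-dimensional zero-set for which $I$ is discontinuous at a multiple of $\one$?
\item For neighborhood growth, is $I$ piecewise linear with finitely many pieces, once jumps between the pieces are allowed? Is $\alpha_c$ always rational?
\item At a discontinuity, how does $\bP_p(\Span)$ depend on the lower order corrections to the side lengths? The chains in Section \ref{sec-jump} suggest that sharp thresholds and logarithmic corrections may occur for neighborhood growth in a fixed dimension.
\item How does the best constant $\kappa_d$ in Theorem \ref{thm-volume} decay with $d$?
\end{enumerate}

\end{document}
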